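# Optimal-Time Pattern Matching in O(r) Words, and a Tight Trade-off for Packed Patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $r$ be the number of runs in the Burrows–Wheeler transform (BWT) of a text. We give an index of $O(r)$ words that counts a pattern of length $m$ in $O(m)$ time and locates its $occ$ occurrences in $O(m+occ)$ time, over every integer alphabet. If the pattern is packed $\tau$ symbols per word, the same space supports time $O(m/\tau+\tau^\varepsilon+occ)$. The optimal packed time $O(\lceil m/\tau\rceil+occ)$ is achieved in $O(r\tau^\varepsilon)$ words. A cell-probe lower bound shows that a space factor $\tau^{\Omega(1)}$ is necessary for optimal packed counting.

## 1. Introduction

The text $T[0..n)$ is over the alphabet $[0..\sigma)$ and ends with a unique smallest terminator $\dashv$, which does not occur in patterns. We use a word RAM with multiplication and division and with word size $w\ge\max(\log n,\log\sigma)$. Space is measured in words. A word holds $\tau=\lfloor w/\lceil\log\sigma\rceil\rfloor$ symbols.

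### Previous results

Gagie, Navarro and Prezza [8] gave the first index that locates efficiently in $O(r)$ words, together with larger variants that have optimal query time. Nishimoto and Tabei [14] improved the $O(r)$-word index, making it optimal for unpacked patterns over polylogarithmic alphabets. To my knowledge these are the best previous bounds in terms of $r$. All entries below are $O(\cdot)$ bounds.

| Source | Space | Count time | Extra time to locate |
|---|---|---|---|
| [8] | $r$ | $m\log\log_w(\sigma+n/r)$ | $occ\log\log_w(n/r)$ |
| [8] | $r\log\log_w(\sigma+n/r)$ | $m$ | $occ$ |
| [14] | $r$ | $m\log\log_w\sigma$ | $occ$ |
| **Theorem 1** | $r$ | $m/\tau+\min(m,\tau^\varepsilon)$ | $occ$ |
| [8] | $r\tau\log\log_w(\sigma+n/r)$ | $\lceil m/\tau\rceil$ | $occ$ |
| **Theorem 2** | $r\tau^\varepsilon$ | $\lceil m/\tau\rceil$ | $occ$ |

Other fast indexes do not fit in $O(r)$ words. The alphabet-independent index of Belazzougui and Navarro [3] uses $\Omega(n)$ bits. The $O(m+occ)$-time index of Christiansen et al. [5] uses $O(\gamma\log(n/\gamma)\log^\varepsilon n)$ words for attractor size $\gamma$. The index of Becker et al. [1] uses $O(r)$ words in addition to a text oracle.

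### New results

**Theorem 1.** For every alphabet and every constant $\varepsilon>0$ there is an $O(r)$-word index that counts a pattern in $O(m)$ time, and a packed pattern in $O(m/\tau+\min(m,\tau^\varepsilon))$ time. Locating takes $O(occ)$ additional time.

**Theorem 2.** For every $s\ge\max(2,\log^3(2\tau))$ there is an $O(rs)$-word index that counts a packed pattern in time $O(\lceil m/\tau\rceil+\log\tau/\log s)$. Locating takes $O(occ)$ additional time. In particular, $O(r\tau^\varepsilon)$ words suffice for optimal packed time.

**Theorem 3.** There is a constant $c$ such that the following holds for all large $w$, all integers $1\le\ell\le w/4$, and all $s\ge1$. Consider the texts over six letters with $\log n=\Theta(w)$ and at most $r_0=c\,2^\ell w$ runs. Any deterministic cell-probe structure for these texts that uses $sr_0$ cells and counts patterns of length at most $3w$ makes $\Omega(\log w/\log(s\log w))$ probes in the worst case.

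In Theorem 3 we have $\tau=\Theta(w)$, and the patterns occupy $O(1)$ words. In this setting the counting time of Theorem 2 is therefore tight for every $s$ that it covers, and optimal packed counting requires space $r\tau^{\Omega(1)}$.

All query bounds are deterministic and worst-case. The structures can be built in expected time polynomial in $n$ and $w$ by enumerating the substrings of $T$; construction time is not optimized here. At space $O(r)$, a gap remains between the additive upper bound $\tau^\varepsilon$ and the lower bound $\log\tau/\log\log\tau$.

### Techniques and credit

Section 3 removes the dependence on the alphabet from backward search. It uses hashing while the matched string is short and a heavy/light argument once it is long. It also uses the toehold technique of [8, 16] and the interval balancing of [14].

Sections 4–6 prepend many symbols per step. Doing this from every position multiplies the space by the step length, as in [8]. We step only between marked positions and show that the space then stays linear in $r$. The marks adapt the synchronizing sets of Kempa and Kociumaka [12], with additional marks inside periodic regions. Backward search by phrases was used earlier, without these guarantees, in [6, 11].

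Section 7 encodes weighted dominance sums in a text with few runs. Encoding range queries as text queries goes back to [4]. We then use Pătraşcu's butterfly reduction [15] and a counting argument in the style of [13].

## 2. Preliminaries

Extend $T$ periodically to all integer positions. A *factor* is a string that occurs in $T$ and avoids the terminator.

The *rows* $0,\dots,n-1$ are the infinite strings $T[i..]$, for $0\le i<n$, in sorted order. Row $x$ starts at position $SA[x]$, and its BWT symbol is $T[SA[x]-1]$. We identify a row with its position when convenient. Let $I(X)$ be the interval of rows that start with $X$. A row at position $i$ is *preceded by* $W$ if $T[i-|W|..i)=W$.

The map $LF$ sends the row of position $i$ to the row of position $i-1$. Hence $LF^{|W|}$ maps the rows preceded by $W$ increasingly onto $I(W)$, and it maps those that lie in $I(X)$ onto $I(WX)$. In particular, it is a translation on any interval of rows that are all preceded by $W$.

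Let $\phi(SA[x])=SA[x-1]$, cyclically. A position is a *sample* if its row starts a BWT run. There are $r$ samples modulo $n$, and position $0$ is one of them.

**Lemma 4** (cf. [8]). The maps $\phi$ and $\phi^{-1}$ each consist of $O(r)$ translations of intervals. If $(i-L,i+L]$ contains no sample, then $T[i-L..i+L)=T[\phi(i)-L..\phi(i)+L)$.

*Proof.* If $t$ is not a sample, its row and the previous row have the same BWT symbol, so $LF$ keeps them adjacent. Thus $T[t-1]=T[\phi(t)-1]$ and $\phi(t-1)=\phi(t)-1$. Both claims follow by applying this to consecutive values of $t$. ∎

We use the following standard static structures. Keys have $O(1)$ words, and every query takes constant time.

- **Dictionaries** with $N$ keys use $O(N)$ words [7].
- **Retrieval.** A map from $N$ keys to $b$-bit values uses $O(N(b+1)+w)$ bits if the answer on other keys may be arbitrary. This is a minimal perfect hash function [10] together with an array.
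- **Lowest common ancestors and level ancestors** in an $N$-node tree use $O(N)$ words [17].
- **Finger search.** For a set of $N$ integers, $O(N)$ words suffice to find the rank of a query, given an estimate of that rank with error $w^{O(1)}$. To obtain this, build fusion trees [9] on overlapping blocks of $w^{O(1)}$ consecutive elements.

The *endpoints* of an interval are its first and last elements. The next lemma extends the balancing argument of [14] to overlapping images.

**Lemma 5.** Suppose $N$ integer intervals each carry a translation, and every integer lies in at most $D$ of their images. The intervals can be split into $O(N)$ intervals so that each image contains fewer than $8D$ distinct endpoints of the resulting intervals.

*Proof.* Let $f(J)$ be the number of distinct endpoints in the image of $J$. The potential $\sum_J\max(0,f(J)-4D)$ is initially at most $2ND$.

While some $J$ has $f(J)\ge8D$, split it so that each part's image contains at least $4D$ of the existing endpoints. This lowers the potential by $4D$. The at most two new endpoints raise it by at most $2D$. So there are at most $N$ splits. ∎

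The next lemma abstracts an idea from constant-time weak prefix search [2].

**Lemma 6.** Consider a rooted forest of depth $w^{O(1)}$, which need not be stored. Suppose its nodes have $O(1)$-word names, and depths and level ancestors can be computed in constant time. For any $N$ disjoint downward paths there is an $O(N)$-word structure that, given a node, returns $O(1)$ candidate paths in constant time. If the node lies on one of the paths, that path is a candidate.

*Proof.* Let $b=\lceil\sqrt w\rceil$, and choose a constant $L$ such that $b^L$ exceeds every depth. A dictionary maps the top node of each path to the path.

For a path whose top has depth $\alpha$, and for each $0\le j<L$, select its nodes whose depth is a multiple of $b^j$ and is less than $\alpha+b^{j+1}$. A retrieval structure maps these nodes to $\alpha$. It takes $O(Nb\log w+w)=O(Nw)$ bits.

Given a node at depth $d$, query the retrieval structure with its ancestors at depths $d_j=b^j\lfloor d/b^j\rfloor$. For each answer $\alpha'\le d$, look up the ancestor at depth $\alpha'$ in the dictionary.

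Suppose the node lies on a path with top depth $\alpha$, and take the largest $j<L$ with $d_j\ge\alpha$. Either $j=L-1$ or $d_{j+1}<\alpha$. In both cases $d_j<\alpha+b^{j+1}$, so the ancestor at depth $d_j$ was selected and yields $\alpha$. ∎

## 3. Alphabet-independent backward search

A *layer* is a set of disjoint row intervals, called *pieces*. Each piece has a nonempty *label* $W$ with $|W|\le5\tau$, and all its rows are preceded by $W$.

Let $WX$ be a factor. The *extremal rows* of the step $X\to WX$ are the first and last rows of $I(X)$ that are preceded by $W$. A layer *supports* the step if:

- **(S1)** both extremal rows lie in pieces labelled $W$;
- **(S2)** whenever a piece labelled $W'\ne W$ meets $I(X)$, neither of $W,W'$ is a suffix of the other.

The BWT runs, labelled by their symbols, form a layer that supports every one-symbol step.

**Proposition 7.** Given $H=w^{O(1)}$ nonempty layers with $N$ pieces in total, there is an $O(N+r)$-word structure with the following properties.

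1. Each factor $X$ has an $O(1)$-word *state*, which includes $I(X)$.
2. Starting from a precomputed state, any $t$ supported steps that end at a string of length $m$ take $O(t+m/w)$ time. Each step is specified by its layer and its label.
3. The occurrences of the final string can then be listed in $O(m/w+occ)$ time.

*Proof.*

**Balancing.** Give each piece labelled $W$ the translation $LF^{|W|}$. For a fixed layer and a fixed label length, the images are disjoint. So Lemma 5 applies with $D=5\tau H=w^{O(1)}$. Splitting pieces preserves (S1) and (S2).

Let $E$ be the set of all resulting endpoints. With each piece, store the rank in $E$ of the start of its image. Finger search then gives the rank in $E$ of any row of that image.

For every $H$-th element of $E$, store its rank among the endpoints of each layer. This takes $O(N)$ words. Finger search now converts the rank of a row in $E$ to its rank in any layer.

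Also apply Lemma 5 with $D=1$ to $\phi$, and separately to $\phi^{-1}$. For each $y\in E$, store $SA[y]$ and its ranks among the endpoints of these two maps.

**States.** The state of $X$ contains:

- $|X|$, the interval $I(X)=[lo,hi]$, and the ranks of $lo$ and $hi$ in $E$;
- a *toehold*, which is a row $x\in I(X)$ together with $SA[x]$;
- estimates of the two ranks of $SA[x]$, each with error at most $|X|$.

**A step with label $W$.** In this part, "endpoint" refers to the given layer, and a *$W$-endpoint* is an endpoint of a piece labelled $W$. The ranks give the first and last endpoints $x_1,x_2$ in $I(X)$.

If there are none, then by (S1) the interval $I(X)$ lies inside one piece labelled $W$. Translate $lo$, $hi$ and the toehold.

Otherwise every piece that meets $I(X)$ has an endpoint in $I(X)$. Suppose we find the first and last $W$-endpoints $y_1,y_2$ in $I(X)$, and let $J_1,J_2$ be their pieces. By (S1), the extremal rows are $\max(lo,\min J_1)$ and $\min(hi,\max J_2)$. Their translations are the endpoints of $I(WX)$. Translate $y_1$ to obtain the new toehold.

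In both cases, translation decreases the toehold's position by $|W|$, so its rank errors grow by at most $|W|$. It remains to find $y_1$ and $y_2$.

Store the sorted list of $W$-endpoints for each label $W$. Also store the topology of the compacted trie of the layer's endpoint rows, with no unary nodes. Let $v$ be the lowest common ancestor of $x_1$ and $x_2$. The leaves below $v$ are exactly the endpoints in $I(X)$. Every proper ancestor of $v$ has a leaf outside $I(X)$, so its string depth is less than $|X|$. Therefore $v$ has tree depth at most $|X|$.

**Finding $y_1,y_2$ when $|X|\le w^3$.** Consider the implicit forest that has one copy of the trie for each label. In the copy for $W$, group the nodes that have a $W$-endpoint below them according to the set of such endpoints. If there are $N_W$ $W$-endpoints, this gives fewer than $2N_W$ downward paths. Store with each path the first and last endpoint of its set.

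Cut the forest at depth $w^3$ and apply Lemma 6. A query with $(v,W)$ returns $O(1)$ candidates for $(y_1,y_2)$. Check each candidate by comparing its endpoints, and their neighbours in the sorted list, with $lo$ and $hi$. This takes constant time.

**Finding $y_1,y_2$ when $|X|>w^3$.** For a label $W$ with an endpoint below $v$, define its *weight* at $v$ as follows: it is the number of rows preceded by $W$ between the first and last $W$-endpoints below $v$, inclusive. At $v$, store the answers for three labels: those of $x_1$ and $x_2$, and a label $W^*$ of maximum weight. For any other label, use binary search in $O(\log n)$ time.

Suppose binary search is used. Then $W$ labels neither $x_1$ nor $x_2$, so the extremal rows are $y_1$ and $y_2$ themselves. Hence
$$|I(WX)|=\operatorname{weight}(W)\le\operatorname{weight}(W^*)\le|I(W^*X)|.$$
By (S2), no row is preceded by both $W$ and $W^*$. So $|I(WX)|\le|I(X)|/2$.

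Interval sizes never increase, so there are at most $\log n$ binary searches. They occur only if $m>w^3$, and then their total cost is $O(\log^2n)=O(m/w)$.

**Reporting.** Find the exact ranks of $SA[x]$, using finger search if $m\le w^3$ and binary search otherwise. Then apply $\phi$ a total of $x-lo$ times and $\phi^{-1}$ a total of $hi-x$ times. Each application takes constant time, because each image contains $O(1)$ endpoints. ∎

**Absent patterns.** In every step we check that the two translated rows lie in the current interval and in pieces labelled $W$. Thus, even in an unsupported step, every row of the maintained interval starts with the string processed so far. We reject if a check or a required lookup fails, or if the time bound proved for factors is exceeded. An absent pattern is then always rejected. From now on we analyze only patterns that are factors.

Apply Proposition 7 to the layer of BWT runs, starting from the empty string. This gives counting in $O(m)$ time and locating in $O(m+occ)$ time in $O(r)$ words, which is the unpacked part of Theorem 1.

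## 4. Marks

Fix a power of two $k\le n$ and a total order $\prec_k$ on strings of length $k$. The order is chosen in Lemma 10 and is never stored. Let $S$ be a finite string or the periodically extended text.

A position $i$ of $S$ is *periodic* if $S[i..i+k)$ has a period at most $k/4$. For such a position, define:

- $p$, the shortest period of $S[i..i+k)$;
- $\rho(i)$, the length of the longest prefix of $S[i..]$ with period $p$;
- $e(i)=\lfloor\rho(i)/p\rfloor$;
- $q$, the power of two with $k/2<qp\le k$.

In $T$, the value $\rho(i)$ is finite because of the terminator. A periodic position $i$ is *rooted*, with *root* $U=S[i..i+p)$, if $U$ is lexicographically smallest among its rotations.

The periodicity lemma of Fine and Wilf says that a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. It has two standard consequences.

- **(P1)** If a string has shortest period $p\le k/4$, then each of its length-$k$ substrings has shortest period $p$.
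- **(P2)** If $i<i'\le i+k/2$ are both periodic, they have the same shortest period, and $S[i..i'+k)$ has that period.

A *stretch* is a maximal interval of periodic positions. By (P2), different stretches are more than $k/2$ apart. Within a stretch, every $p$-th position is rooted, all with the same root, and $e$ decreases by one from each rooted position to the next.

**Definition.** A position $i$ is *eligible* if $S[i..i+2k)$ exists. An eligible position $i$ is a *$k$-mark* of $S$ in any of these cases:

- **(a)** exactly one of $i$ and $i+1$ is periodic;
- **(b)** none of $i,\dots,i+k$ is periodic, and the $\prec_k$-least of the strings $S[t..t+k)$, for $i\le t\le i+k$, occurs at $t=i$ or at $t=i+k$;
- **(c)** $i$ is rooted and $q$ divides $e(i)$.

Marks of types (a) and (b) are *local*: they depend only on $S[i..i+2k)$. If that string has a period at most $k/4$, then $i$ is not a local mark. Marks of every type depend only on $S[i..]$.

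**Lemma 8.** If $2k$ consecutive eligible positions contain no local mark, then they are all periodic, and one of the first $k$ is a mark.

*Proof.* Let the positions be $[t,t+2k)$. There is no mark of type (a), so either all of them are periodic or none is.

Suppose none is. Let $u$ be a position among them whose length-$k$ string is $\prec_k$-least. If $u<t+k$, then $u$ is a mark of type (b). Otherwise $u-k$ is one. Both are contradictions.

So the positions lie in one stretch. Any $qp\le k$ consecutive ones contain a mark of type (c). ∎

Marks of type (c) can depend on distant symbols. However, one known mark fixes the marks to its left.

**Lemma 9.** Let $k'\le k$ be powers of two, let $i$ be a $k$-mark of $S$, and let $d\ge0$. Whether $i-d$ is a $k'$-mark is determined by $k$, $k'$ and the string $Y=S[i-d..i+2k)$.

*Proof.* The string $Y$ determines whether $i-d$ is a local $k'$-mark. It also determines whether $i-d$ is rooted at scale $k'$, and with which period $p$. If this period breaks inside $Y$, then $Y$ determines $e(i-d)$ too.

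Otherwise $i-d$ is rooted and $Y$ has shortest period $p\le k'/4$. Then $i$ is not a local $k$-mark, so it has type (c), with the same period $p$ by (P1). Both positions are rooted, so $p$ divides $d$, and $e(i-d)=e(i)+d/p$.

Let $q'$ be the value of $q$ at scale $k'$. It divides the value at scale $k$, and hence divides $e(i)$. So $i-d$ is a $k'$-mark exactly when $q'$ divides $d/p$. ∎

Fix an integer $R\ge5$. The *context* of a position $i$ of $T$ is $T[i-Rk..i+Rk)$. A *bundle* is a maximal interval of rows with equal contexts. A *near-mark* is a rooted position with $e(i)\bmod q\in\{0,1\}$. A bundle is *good* if it contains a local mark or a near-mark. In particular, every mark of $T$ lies in a good bundle.

**Lemma 10.** For a suitable order $\prec_k$, the text has $O(Rr)$ distinct roots and $O(Rr)$ good bundles.

*Proof.* Call a position *close* if it is within distance $Rk$ of a sample. By Lemma 4, the first row of every bundle is close. The close positions are covered by $r$ windows of length $O(Rk)$, and each window meets $O(R)$ stretches.

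*Local marks.* Each stretch gives at most two marks of type (a), so $O(Rr)$ such marks are close.

Choose $\prec_k$ uniformly at random. Suppose none of $i,\dots,i+k$ is periodic. Equal length-$k$ strings at distance at most $k/4$ would be periodic, so these positions start more than $k/4$ distinct length-$k$ strings. Thus $i$ has type (b) with probability at most $8/k$. By linearity of expectation, some order gives $O(Rr)$ close local marks. Fix that order.

If a bundle contains a local mark, its first row is a close local mark. So there are $O(Rr)$ such bundles.

*Roots.* The rooted positions with root $U$ form the row interval $I(U^\infty[0..k))$, which is a union of bundles. Its first row is close. Each stretch has at most one root, so there are $O(Rr)$ roots.

*Near-marks.* Call a position $i$ with root $U$ *low* if $T[i..]<U^\infty$, and *high* otherwise. We call this its *side*. The side is constant within a stretch. Comparing first mismatches with $U^\infty$ gives:

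> **(P3)** Among the rows with root $U$, the low rows precede the high rows. The value $\rho$ is nondecreasing along the low rows and nonincreasing along the high rows.

Define the *signature* of a rooted position as its root, its side and $\lfloor e/q\rfloor$. Along a stretch, the signature changes once every $qp>k/2$ positions, and every $qp$ consecutive positions contain at most two near-marks. Hence the close positions include $O(Rr)$ near-marks and have $O(Rr)$ distinct signatures.

For each root and side, list the near-marks in row order. It suffices to count consecutive pairs $x<x'$ that lie in different bundles. For such a pair, let $y\in(x,x']$ be the first row of the bundle of $x'$. Then $y$ is close.

If $y=x'$, charge the pair to this close near-mark. Otherwise $y$ has the same root and side as $x$ and $x'$, but is not a near-mark. Charge the pair to the signature of $y$.

No signature is charged twice. Indeed, suppose two such rows $y$ have the same signature. Both have $e\bmod q\ge2$, so by (P3) no near-mark lies between them. They therefore come from the same pair. So there are $O(Rr)$ pairs. ∎

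## 5. Jumps between marks

Let $\kappa$ be the largest power of two that is at most $\min(\tau,n)$. Choose a power of two $B$ with $2\le B\le2\tau$, and an integer $1\le A\le B$. The *levels* are
$$k_j=\min(B^j,\kappa),\qquad 0\le j\le h=\lceil\log_B\kappa\rceil .$$
Apply Lemma 10 at every level, with $R=A+4$.

A triple $(S,i,k)$ is *admissible* if $S$ is a factor, $k$ is a level, $i$ is a $k$-mark of the finite string $S$, and one of the following holds:

- **(I)** $S[i..]$ has no period at most $k/4$;
- **(II)** all of $S$ has a period at most $k/4$.

A *kind* is a triple $(k,k',a)$, where $k'\le k$ are levels, $1\le a\le A$, and $(a+2)k'\le5\kappa$.

An admissible triple $(S,i,k)$ with $i\ge(a+2)k'$ defines a *jump* of this kind. Let $d$ be the least integer with $d\ge ak'$ such that $i-d$ is a $k'$-mark of $S$. By Lemma 8, $d<(a+2)k'$. The jump is the step $X\to WX$, where
$$X=S[i..],\qquad W=S[i-d..i).$$
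Its *key* is $S[i-(a+2)k'..i+2k)$. The key fits in $O(1)$ words, and by Lemma 9 it determines $d$.

The new triple $(S,i-d,k')$ is again admissible. To see this, suppose $WX$ has a period at most $k'/4$. Then so does $X$, so (II) held for $(S,i,k)$. By (P1), the shortest period of $S$ is that of $X[0..k)$, which is at most $k'/4$.

A *seed* of level $k$ is a factor $X$ with $|X|\le5k$ whose position $0$ is a $k$-mark of $X$. For a seed, $(X,0,k)$ is always admissible.

**Lemma 11.**

1. For each kind there are $O(Rr)$ keys, and one layer with $O(Rr)$ pieces supports all jumps of that kind.
2. For each level there is an $O(Rr)$-word structure that returns the state of any given seed in constant time. On any other string it either rejects or returns a correct state.

*Proof.* Fix a kind, and use the bundles of level $k$. We first show that the extremal rows of all its jumps lie in $O(Rr)$ bundles, and we count the keys at the same time.

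*Case (I).* Either the mark $i$ is local, or its period breaks inside $X$. So every occurrence of $X$ in $T$ starts at a $k$-mark of $T$, and all of $I(X)$ lies in good bundles. Since $S$ occurs in $T$ and $(a+2)k'\le Rk$, the key is a fixed part of the context of some good bundle.

*Case (II).* The mark $i$ has type (c). Let $U$ be its root and $p=|U|$. Then $q$ divides $\lfloor|X|/p\rfloor$. The root $U$ is a root of $T$, and it determines the key and hence $W$.

Let $t$ be the position of the first extremal row. It has root $U$, and $\rho(t)\ge|X|$.

- Suppose $t$ is low. If $\rho(t)\ge|X|+p$, then $t+p$ is also an occurrence of $X$ preceded by $W$. By (P3) it has an earlier row, which is a contradiction. So $|X|\le\rho(t)<|X|+p$, and $t$ is a near-mark.
- Suppose $t$ is high. By (P3), all earlier high rows with root $U$ lie in $I(X)$. So $t$ is the first high row with root $U$ that is preceded by $W$. This row depends only on $U$.

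Symmetrically, the last extremal row is either a near-mark or the last low row with root $U$ that is preceded by $W$.

So all extremal rows lie in the good bundles and in at most two further bundles per root. By Lemma 10, there are $O(Rr)$ such bundles and $O(Rr)$ keys.

*The layer.* Consider two jumps $X\to WX$ and $X'\to W'X'$ of this kind with $X[0..2k)=X'[0..2k)$. We claim:

> $(*)$ If $W$ is a suffix of $W'$, then $W=W'$.

By Lemma 9, the second jump also has a $k'$-mark at distance $|W|\ge ak'$. Minimality gives $|W'|\le|W|$, which proves $(*)$.

Take as pieces the bundles that contain an extremal row of some jump, and label each with that jump's $W$. Since $|W|\le Rk$, every row of the bundle is preceded by $W$. Two labels of one bundle are both suffixes of its left context, so they are equal by $(*)$. This defines a layer satisfying (S1).

If a piece meets $I(X)$, its label comes from a jump with $X'[0..2k)=X[0..2k)$. So $(*)$ also gives (S2).

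*Seeds.* The argument about extremal rows also applies with $W$ empty. Thus the endpoints of the intervals $I(X)$, over all seeds $X$, lie in $O(Rr)$ bundles. Each $I(X)$ is a union of bundles because $|X|\le Rk$. So these intervals have $O(Rr)$ distinct endpoints. Any two of them are nested or disjoint, so there are $O(Rr)$ distinct intervals.

For each such interval $J$, the strings $X$ with $|X|\le5k$ and $I(X)=J$ form a downward path in the trie of all strings of length at most $5k$. Apply Lemma 6 to these paths. With each path, store its longest string, its shortest length, and a state for $J$. The first two items let us verify a candidate in constant time. ∎

It remains to find a first mark in the pattern. We cannot afford to evaluate $\prec_k$ at $k$ positions, so we use retrieval.

**Lemma 12.** Let $k$ be a level and let $1\le g\le k$. There is a structure of $O(Rr)$ words plus $O(Rr(k/g)\log(2k))$ bits with the following property. Given a factor $P$ of length $m\ge5k$, it finds in $O(g+m/\tau)$ time positions $z\le i$ such that:

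1. $P[i..]$ is a seed of level $k$;
2. $(P[z..],i-z,k)$ is admissible;
3. if $z>0$, then $(P,z-1,k)$ is admissible.

*Proof.* Let $t_0=m-5k$.

*Local marks.* Store a dictionary of the strings $T[t..t+2k)$ for local marks $t$. Also store a retrieval structure whose keys are the strings $T[t-o..t-o+4k)$, where $t$ is a local mark, $0\le o<2k$, and $g$ divides $o$. The value of a key is any one offset $o$ that produces it. A key is determined by $o$ and the bundle of $t$, so there are $O(Rrk/g)$ keys.

For each $u\in[t_0,t_0+g)$, retrieve an offset $o$ for $P[u..u+4k)$. If $o<2k$, use the dictionary to test whether $u+o$ is a local mark. On success, return $i=u+o$ and $z=0$. Condition (I) holds because the mark is local.

If $P$ has a local mark $t\in[t_0,t_0+2k)$, the trial with $u\equiv t\pmod g$ uses a stored key, so it succeeds.

*The periodic case.* If all trials fail, then by Lemma 8 the positions $[t_0,t_0+2k)$ lie in one stretch. We find a rooted position in the same way.

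For each root $U$, a dictionary maps $U^\infty[0..k)$ to $p$ and $q$. For each multiple $o$ of $g$ with $0\le o<|U|$, consider the length-$k$ string with period $|U|$ in which $U$ starts at offset $o$. A retrieval structure maps this string to $o$. It has $O(Rrk/g)$ keys.

For each $u\in[t_0,t_0+g)$, retrieve an offset $o$ for $P[u..u+k)$. If $o<k$, test position $u+o$ in the dictionary. The trial in which $u$ is congruent modulo $g$ to the first rooted position at or after $t_0$ succeeds. Any successful trial gives $p$, $q$ and a rooted position of the stretch.

Now compare $P$ with its shift by $p$, one machine word at a time. In $O(1+m/\tau)$ time this finds the maximal substring $P[z..z')$ that has period $p$ and contains $P[t_0..t_0+k)$. In the stretch we have $\rho(t)=z'-t$, so arithmetic gives a mark $i\in[t_0,t_0+k)$ of type (c). This proves item 1.

If $P[i..]$ has a period at most $k/4$, then by (P1) it has period $p$, and so does $P[z..]$. This proves item 2.

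If $z>0$, then $z$ is periodic. By (P2) and the maximality of $P[z..z')$, position $z-1$ is not periodic. So $z-1$ is a local mark, which proves item 3. ∎

## 6. Proofs of Theorems 1 and 2

### The index

There are at most $A(h+1)^2=w^{O(1)}$ kinds. Apply Proposition 7 to their nonempty layers together with the layer of BWT runs. For each kind, store a dictionary that maps each key to its jump length. For each level, store the structures of Lemmas 11(2) and 12.

Apart from the retrieval bits of Lemma 12, the space is
$$O\big(rA^2(h+1)^2\big).\tag{1}$$

### Walking

Suppose we hold the state of $P[i..]$, and $(P[z..],i-z,k)$ is admissible. The following *walk* computes the state of $P[z..]$. While $i-z\ge3$:

1. Let $k'$ be the largest level with $k'\le k$ and $3k'\le i-z$.
2. Let $a=\min\big(A,\ \lfloor\min(i-z,5\kappa)/k'\rfloor-2\big)$. Note that $a\ge1$.
3. Look up the key for kind $(k,k',a)$ to obtain $d$, and perform the jump.
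4. Set $i\leftarrow i-d$ and $k\leftarrow k'$.

Finish with at most two one-symbol steps. Jumps preserve admissibility, so by Lemma 11 every step is supported.

### A query

If $m\ge n$, reject. If $m<5$, use one-symbol steps.

Otherwise let $k$ be the largest level with $5k\le m$. Obtain $z$ and $i$ from Lemma 12, fetch the state of the seed $P[i..]$, and walk to $z$. If $z>0$, perform one one-symbol step, and then walk from $z-1$ to $0$, starting again at level $k$. Item 3 of Lemma 12 justifies this second walk.

The final state gives $I(P)$ and hence the count. Proposition 7 reports the occurrences.

### Query time

Consider one walk. A jump with $k'=\kappa$ consumes at least $\kappa$ symbols, so there are at most $m/\kappa=O(1+m/\tau)$ such jumps.

Now consider the jumps with $k'=k_j<\kappa$. Before the first of them we have $i-z<5k_{j+1}$. This holds either because $k_j$ is the starting level, or because step 1 rejected $k_{j+1}$. In particular, $i-z<5\kappa$ and $i-z<5Bk_j$.

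Each such jump either has $a=A$ and consumes at least $Ak_j$ symbols, or leaves fewer than $3k_j$ symbols and is the last jump with $k'=k_j$. So there are $O(B/A)$ of them.

The total counting time is therefore
$$O\big(m/\tau+(h+1)B/A+g\big).\tag{2}$$

### Choice of parameters

**Theorem 1.** We may assume $\varepsilon\le1$. Take $A=1$ and $B=\Theta(\tau^\varepsilon)$, so that $h=O(1)$. At level $k$ take $g=\log(2k)\le k$.

The retrieval structures use $O(rk)=O(rw)$ bits per level. With (1), the space is $O(r)$ words. By (2), the time is $O(m/\tau+\tau^\varepsilon)$. For $m<\tau^\varepsilon$, use the $O(m)$-time algorithm of Section 3 instead. ∎

**Theorem 2.** Take $g=1$. Let $A=B$ be the least power of two that is at least $\max(2,\min(\tau,s^{1/6}))$. Then $h=O(1+\log\tau/\log s)$, and (2) gives the claimed time.

The levels sum to $O(\tau)$, so the retrieval structures use $O(rB\log(2\tau))$ words in total. With (1), the space is $O(rB^2\log^2(2\tau))=O(rs)$. ∎

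## 7. Proof of Theorem 3

### Dominance sums in a text with few runs

Let $\pi$ be a permutation of $[1..K]$. For each $G\in\{0,1\}^\ell$ and each $i\in[1..K]$, let $\omega(G,i)$ be a positive integer. Write $\overline G$ for the reversal of $G$. Define
$$T=\prod_{G\in\{0,1\}^\ell}\Big(\overline G\ \prod_{i=1}^K\big(\mathtt a^i\,G\,\mathtt b^{\pi(i)}\,\overline G\big)^{\omega(G,i)}\ \#\Big)\ \dashv .$$
We call each term of the outer product a *group*. For $x,y\ge1$, the number of occurrences of $\mathtt a^xG\,\mathtt b^y$ is
$$\sum_{i\ge x,\ \pi(i)\ge y}\omega(G,i).\tag{3}$$

**Lemma 13.** The BWT of $T$ has $O(2^\ell(K+\ell))$ runs.

*Proof.* Call the following $O(2^\ell(K+\ell))$ positions *exceptional*:

- the terminator and every $\#$;
- the first position of each group, and all positions of the last $\overline G$ of each group;
- the first $\mathtt b$ in the last copy of each power;
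- for each $(G,i)$, the occurrence of $\mathtt b^{\pi(i)}\overline G\mathtt a^iG$ that starts in the last copy of power $i-1$, if it exists.

For each string in the following table, all its non-exceptional occurrences are preceded by the same symbol. In the last line, $u$ is a bit string with $1\le|u|<\ell$, $\beta$ is a bit, and $1\le y\le K$.

| String | Preceding symbol |
|---|---|
| $\mathtt a^iG\,\mathtt b^{\pi(i)}\overline G$ | last bit of $\overline G$ |
| $\mathtt b^{\pi(i)}\overline G\,\mathtt a^iG$ | last bit of $G$ |
| $G\,\mathtt b$ | $\mathtt a$ |
| $\overline G\,\mathtt a$ | $\mathtt b$ |
| $u\,\mathtt a^y\,\overline u\beta$ and $u\,\mathtt b^y\,\overline u\beta$ | $\beta$ |

There are $O(2^\ell K)$ such strings. A non-exceptional position that starts none of them is an $\mathtt a$ preceded by $\mathtt a$, or a $\mathtt b$ preceded by $\mathtt b$.

So every run boundary is next to an exceptional row, or at an end of $I(\mathtt a)$, of $I(\mathtt b)$, or of the interval of a listed string. ∎

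### Butterfly path sums

Let $v=\lfloor w/4\rfloor$, and let $\Delta=\lceil c's\log^2w\rceil$ for a sufficiently large constant $c'$. If $\Delta>w^{1/4}$, the claimed lower bound is a constant and is trivial. So assume $\Delta\le w^{1/4}$.

Let $d$ be the largest integer with $4d\Delta^{d+1}\le w$. Put $M=\Delta^d$ and $K=4dM\Delta$. Then
$$1\le d\le\log w,\qquad d=\Omega(\log w/\log\Delta),\qquad K\le w<2\Delta K.$$

The *butterfly* has node layers $0,\dots,d$, each equal to $[0..\Delta)^d$. Edges from layer $j-1$ to layer $j$ may change only coordinate $j$. There are $dM\Delta$ edges, and each source $x$ has a unique path to each sink $y$. The $j$-th edge of this path is specified by $(y_1,\dots,y_j;\,x_j,\dots,x_d)$.

Take $2^\ell$ disjoint butterflies, indexed by $G$. They have $Q=2^\ell M$ sources in total. Give each edge a weight in $\mathbb Z_{2^v}$. A query asks for the total weight of a source-to-sink path.

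As in [15], order the sources with $x_d$ most significant and the sinks with $y_1$ most significant. The pairs $(x,y)$ whose path uses a given edge then form a rectangle $[x',x'']\times[y',y'']$. Its indicator function is
$$\big([x\le x'']-[x\le x'-1]\big)\,\big([y\le y'']-[y\le y'-1]\big).$$
So a path weight is a dominance sum over $K$ signed points, four per edge.

Replace coordinates by ranks, breaking ties arbitrarily, to obtain a permutation $\pi$. Choose $\omega(G,i)\in[2^v,2^{v+1})$ congruent to the signed weight of point $i$ in butterfly $G$. By (3), every path weight is congruent modulo $2^v$ to the count of one pattern of length at most $2K+2+\ell\le3w$.

The text has length between $2^v$ and $O(2^{\ell+v}w^2)\le2^w$. By Lemma 13 it has at most $r_0=c\,2^\ell w$ runs, for an absolute constant $c\ge1$. A structure as in Theorem 3 therefore answers path queries using $Z=sr_0$ cells. For large $c'$ we have
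$$dQ\le Z\qquad\text{and}\qquad \mathrm eZ/Q\le8\mathrm e\,csd\Delta^2\le\Delta^3,$$
where $\mathrm e$ is Euler's number.

### The counting argument

Suppose every query makes at most $t$ probes, where $1\le t\le d/6$. A set of cells together with their contents *resolves* a path if the query for that path probes only those cells.

A *routing* chooses a perfect matching between each two consecutive layers of every butterfly. It consists of $Q$ paths. The number of routings is
$$(\Delta!)^{dQ/\Delta}\ge(\Delta/\mathrm e)^{dQ}.$$

Fix the edge weights. All paths of any one routing are resolved by some set of $tQ$ cells. The number of such sets is
$$\binom Z{tQ}\le(\mathrm eZ/Q)^{tQ}\le\Delta^{3tQ}\le\Delta^{dQ/2}.$$
Hence one set $C$ resolves all paths of at least $(\sqrt\Delta/\mathrm e)^{dQ}$ routings.

Let $F$ be the set of edges on the paths that $C$ resolves. A routing chooses one outgoing edge at each of $dQ$ nodes. By the AM–GM inequality, at most $(|F|/(dQ))^{dQ}$ routings lie within $F$. Therefore $|F|\ge dQ\sqrt\Delta/\mathrm e$.

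Each path has $d$ edges. So we can greedily choose at least $Q\sqrt\Delta/\mathrm e$ resolved paths, each containing an edge that lies on no earlier chosen path. Their weights form a triangular linear system with unit diagonal. Under uniformly random edge weights, they are therefore independent and uniform in $\mathbb Z_{2^v}$.

The addresses and contents of $C$ determine these paths and their weights. So this choice of addresses and contents is consistent with at most a fraction $2^{-vQ\sqrt\Delta/\mathrm e}$ of all weight assignments.

Every weight assignment has such a choice, and there are at most $\Delta^{3tQ}2^{wtQ}\le2^{2wtQ}$ choices. It follows that
$$v\sqrt\Delta/\mathrm e\le2wt\le(w\log w)/3.$$
This contradicts $\Delta\ge c'\log^2w$ when $c'$ is large. Hence
$$t>d/6=\Omega\big(\log w/\log(s\log w)\big).\qquad∎$$

## References

1. R. Becker, D. Cenzato, T. Gagie, R. Groot Koerkamp, S.-H. Kim, G. Manzini, N. Prezza. Compressing suffix trees by path decompositions. ICALP 2026. arXiv:2506.14734.
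2. D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Fast prefix search in little space, with applications. ESA 2010.
3. D. Belazzougui, G. Navarro. Alphabet-independent compressed text indexing. *ACM Trans. Algorithms*, 2014.
4. Y.-F. Chien, W.-K. Hon, R. Shah, J. S. Vitter. Geometric Burrows–Wheeler transform: linking range searching and text indexing. DCC 2008.
5. A. R. Christiansen, M. B. Ettienne, T. Kociumaka, G. Navarro, N. Prezza. Optimal-time dictionary-compressed indexes. *ACM Trans. Algorithms*, 2021.
6. J.-J. Deng, W.-K. Hon, D. Köppl, K. Sadakane. FM-indexing grammars induced by suffix sorting for long patterns. DCC 2022.
7. M. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with O(1) worst case access time. *J. ACM*, 1984.
8. T. Gagie, G. Navarro, N. Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. *J. ACM*, 2020. arXiv:1809.02792.
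9. M. Fredman, D. Willard. Surpassing the information theoretic bound with fusion trees. *J. Comput. Syst. Sci.*, 1993.
10. T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
11. A. Hong, M. Oliva, D. Köppl, H. Bannai, C. Boucher, T. Gagie. Acceleration of FM-index queries through prefix-free parsing. WABI 2023.
12. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
13. P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. *J. Comput. Syst. Sci.*, 1998.
14. T. Nishimoto, Y. Tabei. Optimal-time queries on BWT-runs compressed indexes. ICALP 2021. arXiv:2006.05104.
15. M. Pătraşcu. Unifying the landscape of cell-probe lower bounds. *SIAM J. Comput.*, 2011.
16. A. Policriti, N. Prezza. LZ77 computation based on the run-length encoded BWT. *Algorithmica*, 2018.
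17. G. Navarro, K. Sadakane. Fully functional static and dynamic succinct trees. *ACM Trans. Algorithms*, 2014.
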